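\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\hsriq}{\textit{Horn-}\ensuremath{\mathcal{SRIQ}}}
\newcommand{\RCA}[1]{\ensuremath{\text{RCA}_{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rt}{\mathcal{R}_{\mathcal{T}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}_{\mathcal{T}}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\Eq}{\mathit{Eq}}

\begin{document}

\title{A Short Termination Proof for Restricted Chase Acyclicity over \hsriq{} Ontologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Restricted chase acyclicity (\RCA{n}), due to Carral, Feier and Hitzler, guarantees that the restricted chase of a \hsriq{} TBox terminates on all data. We give a short and self-contained proof of this theorem. It rests on the observation that every stage of the chase is a retract of the union of the stages so far. One retraction shows both that no term is created twice and that no restricted term is created at all. We also show that the theorem depends on treating terms as atomic names when they are merged: it fails if merges propagate through Skolem functions.
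\end{abstract}

\section{Introduction}

The chase answers conjunctive queries over a Horn ontology by materializing its consequences. Since this process may run forever, one relies on \emph{acyclicity conditions} that certify termination in advance. Carral, Feier and Hitzler \cite{CFH} introduced such a condition, \RCA{n}, for the restricted chase over \hsriq{} TBoxes with equality handled by renaming. Their main theorem states that the restricted chase of every \RCA{n} TBox terminates.

The contribution of this paper is a short and complete proof of that theorem. The argument in \cite{CFH} passes through three lemmas: a finite over-approximation of the chase implies termination, so-called restricted terms never occur, and a certain set $\V$ is an over-approximation. Renaming complicates all three. The chase is not monotone, so it could cycle within a finite set of terms, and the facts that gave rise to a term may have been rewritten by the time they are needed.

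We avoid following individual terms and facts through the renamings. We keep every fact that the chase has ever held, and note that this \emph{history} retracts onto the current stage. This one invariant does the work of the first two lemmas (Lemma~\ref{lem:history}). For the third, we order the terms of $\V$ so that a merge only moves terms downwards, and check that the facts of the chase stay in $\V$ under all such moves (Lemmas~\ref{lem:order} and~\ref{lem:cover}). The proof needs no axiomatization of equality, no tree structure of the chase, and neither regularity nor simplicity of roles.

The set $\V$, the notion of a restricted term and the plan of comparing the chase with $\V$ are from \cite{CFH}. Collapsing all constants into one goes back to Marnette \cite{Marnette} and underlies model-faithful acyclicity (MFA) \cite{MFA}, and retractions are familiar from the study of cores \cite{DNR}. Two later lines of work each treat one half of the problem. Restricted MFA \cite{RMFA}, recently verified in Lean \cite{Gerlach}, handles the restricted chase without renaming. Equality MFA \cite{CU} handles renaming but has no counterpart of restricted terms; its authors also remark that an atom removed by a merge never returns. The published version of \cite{CFH} contains proof sketches and refers to a technical report for details. We did not have access to that report, and we use no result from any of these works.

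Sections~\ref{sec:prelim} and~\ref{sec:chase} fix notation and define the chase. Section~\ref{sec:rca} recalls \RCA{n} and contains the entire proof. Section~\ref{sec:congruence}, on which the proof does not depend, shows that our reading of the merge operation is necessary. Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Rules}
\emph{Terms} are built from constants and unary function symbols. The \emph{depth} $\dep(t)$ counts the occurrences of function symbols in $t$, and $t$ is \emph{$n$-cyclic} if some function symbol occurs in it more than $n$ times. We write $t_\star$ for $t$ with its constant replaced by the special constant $\star$. A \emph{fact} is a ground atom, and the \emph{terms of} a set of facts are the arguments of its facts. A \emph{match} of a rule in a set of facts $\F$ is a substitution that sends the body of the rule into $\F$.

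A map $h$ on terms acts on facts by $h(p(t_1,\ldots,t_k))=p(h(t_1),\ldots,h(t_k))$. It is a \emph{homomorphism} from $\Hist$ to $\F$ if $h(\Hist)\subseteq\F$. It is a \emph{retraction} of $\Hist$ onto $\F$ if, in addition, $\F\subseteq\Hist$ and $h$ fixes every term of $\F$.

\subsubsection{Description Logics}
As in \cite{CFH}, a \hsriq{} TBox $\T$ in normal form is read as a finite set $\Rt$ of rules of three kinds.
\begin{itemize}
\item \emph{Datalog rules}, of the forms
\begin{gather*}
A_1(x)\wedge\dots\wedge A_k(x)\to B(x),\qquad A(x)\wedge R(x,y)\to B(y),\\
S(x,y)\to R(x,y),\qquad S(y,x)\to R(x,y),\qquad S(x,y)\wedge V(y,z)\to R(x,z),
\end{gather*}
together with $p(x_1,\ldots,x_k)\to\top(x_1)\wedge\dots\wedge\top(x_k)$ for each predicate $p$. Note that no head atom repeats a variable.
\item \emph{Equality generating dependencies} (EGDs), which express $A\sqsubseteq{\leq}1\,R.B$:
\[A(x)\wedge R(x,y)\wedge B(y)\wedge R(x,z)\wedge B(z)\to y\approx z.\]
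\item \emph{Existential rules} $\rho=A(x)\to\exists y[R(x,y)\wedge B(y)]$, each with a fresh function symbol $f_\rho$.
\end{itemize}
Whenever we mention an existential rule $\rho$, the letters $A,R,B$ denote its predicates. An \emph{instance} $\I$ is a finite set of equality-free facts over constants (for other ground terms, see Remark~\ref{rem:instances}). We count the predicates of $\I$ among those of $\Rt$. This only adds facts of the form $p(\star,\ldots,\star)$ to the set $\V$ defined below.

\section{The Chase Algorithm}\label{sec:chase}

Fix a total order on terms in which shallower terms come first. A \emph{witness} for an existential rule $\rho$ and a term $s$ in $\F$ is a term $u$ with $R(s,u),B(u)\in\F$.

\begin{definition}[\cite{CFH}]\label{def:chase}
The \emph{restricted chase} of a set of rules on $\I$ is the sequence of \emph{stages} $\F_0=\I,\F_1,\ldots$, where $\F_{i+1}$ is given by the first case that applies.
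\begin{description}
\item[$\approx$-step.] Some match of an EGD in $\F_i$ equates two distinct terms. Let $\sim$ be the equivalence relation generated by all pairs so equated, and let $m(t)$ be the first term in the class of $t$. Then $\F_{i+1}=m(\F_i)$.
\item[$\forall$-step.] Some Datalog rule is violated in $\F_i$. Add the heads of all matches of Datalog rules.
\item[$\exists$-step.] For every existential rule $\rho$ and every $A(s)\in\F_i$ such that $\rho$ and $s$ have no witness in $\F_i$, add $R(s,f_\rho(s))$ and $B(f_\rho(s))$. We say that the step \emph{creates} $f_\rho(s)$.
\end{description}
The restricted chase of $\T$ \emph{terminates} if, for the rules $\Rt$ and every instance, this sequence is eventually constant.
\end{definition}

A merge thus replaces arguments of predicates and does not look inside them, as is made explicit in \cite{CU}. In \cite{CFH} the relation $\sim$ is called a congruence. We show in Section~\ref{sec:congruence} that this word cannot be taken to include closure under the symbols $f_\rho$, since the theorem would then be false.

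From now on, $\F_0,\F_1,\ldots$ is the restricted chase of $\Rt$ on an arbitrary instance $\I$, and $\Hist_i=\F_0\cup\dots\cup\F_i$ is its \emph{history} up to stage $i$.

\section{Restricted Chase Acyclicity}\label{sec:rca}

The shape of a term records the facts that led to its creation. A term is restricted if these facts already make its last function symbol unnecessary.

\begin{definition}[\cite{CFH}]\label{def:restricted}
Let $\I(c)=\emptyset$ for a constant $c$, and let
\[\I(f_\rho(s))=\{A(s),R(s,f_\rho(s)),B(f_\rho(s))\}\cup\I(s).\]
Let $\U(s)$ be the restricted chase of the Datalog rules and EGDs of $\Rt$, started from $\I(s)$, and let $[s]$ be the term to which it eventually renames $s$ (possibly $s$ itself). The term $f_\rho(s)$ is \emph{restricted} if, for some $u$, both $R([s],u)$ and $B(u)$ lie in the union of the stages of $\U(s)$.
\end{definition}

A term $f_\rho(s)$ can first enter the chase only by being created, and the history forgets nothing. Hence
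\begin{equation}\label{eq:birth}
\I(t)\subseteq\Hist_i\quad\text{for every term $t$ of $\Hist_i$.}
\end{equation}

\begin{lemma}\label{lem:history}
For every $i$ there is a retraction $h$ of $\Hist_i$ onto $\F_i$. If the step from $\F_i$ to $\F_{i+1}$ creates $f_\rho(s)$, then (a) $f_\rho(s)$ is not a term of $\Hist_i$, and (b) $f_\rho(s_\star)$ is not restricted.
\end{lemma}

\begin{proof}
We first derive (a) and (b) from the existence of $h$. Since $s$ is a term of $\F_i$, we have $h(s)=s$.

(a) Otherwise $R(s,f_\rho(s)),B(f_\rho(s))\in\Hist_i$ by (\ref{eq:birth}), so $h(f_\rho(s))$ is a witness for $\rho$ and $s$ in $\F_i$. But there is none.

(b) The set $\I(s_\star)$ is $\I(s)$ with its one constant renamed. By (\ref{eq:birth}), $h$ therefore yields a homomorphism $g$ from $\I(s_\star)$ to $\F_i$ with $g(s_\star)=s$. As an $\exists$-step applies to $\F_i$, this set satisfies all Datalog rules and EGDs. So, step by step, $g$ sends every stage of $\U(s_\star)$ into $\F_i$ and agrees on any two terms that $\U(s_\star)$ merges. In particular $g([s_\star])=s$. If $R([s_\star],u)$ and $B(u)$ appeared in $\U(s_\star)$, then $g(u)$ would be a witness for $\rho$ and $s$ in $\F_i$.

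It remains to construct $h$, by induction on $i$. Start with the identity. After a $\forall$-step, keep $h$. After an $\approx$-step, take $m\circ h$. After an $\exists$-step, extend $h$ by the identity on the created terms, which (a) allows. \qed
\end{proof}

The acyclicity test simulates all instances at once over the constant $\star$. It skips restricted terms, and it copies facts where the chase would rename them.

\begin{definition}[\cite{CFH}]\label{def:V}
Let $\Eq$ be a fresh binary predicate. The set $\V$ is the least set that contains $p(\star,\ldots,\star)$ for each predicate $p$ of $\Rt$ and is closed under the following rules.
\begin{description}
\item[$\forall$-rule.] For each match of a Datalog rule, add its head.
\item[$\exists$-rule.] If $A(s)\in\V$ and $f_\rho(s)$ is not restricted, add $R(s,f_\rho(s))$ and $B(f_\rho(s))$.
\item[$\approx$-rule.] If a match of an EGD equates $t$ and $u$, add $\Eq(t,u)$ and $\Eq(u,t)$.
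\item[$\Eq$-rule.] If $\Eq(t,u)\in\V$, $\dep(t)\le\dep(u)$, and $\phi\in\V$ is not an $\Eq$-fact, add the fact $\phi[u/t]$ in which every argument equal to $u$ is replaced by $t$.
\end{description}
The TBox $\T$ is \RCA{n} if no term of $\V$ is $n$-cyclic.
\end{definition}

Write $t\preceq u$ if $t=u$, or if $\Eq(t,u)\in\V$ and $\dep(t)\le\dep(u)$. The $\Eq$-rule then says that $u$ may be replaced by $t$ whenever $t\preceq u$.

\begin{lemma}\label{lem:order}
If $t\preceq u$, $\Eq(u,v)\in\V$ and $\dep(t)\le\dep(v)$, then $t\preceq v$. In particular, $\preceq$ is transitive.
\end{lemma}

\begin{proof}
We may assume $u\neq v$. Then $\Eq(u,v)$ stems from a match of an EGD in $\V$ that equates $u$ and $v$. Replacing $u$ by $t$ throughout gives, by the $\Eq$-rule, a match in $\V$ that equates $t$ and $v$. Hence $\Eq(t,v)\in\V$. \qed
\end{proof}

We want to show that every fact of the chase lies in $\V$ once its constants are replaced by $\star$. An induction needs slightly more. The chase may rename just one argument of $R(f(a),f(b))$, whereas the $\Eq$-rule renames both arguments of $R(f(\star),f(\star))$. So call a fact $p(t_1,\ldots,t_k)$ \emph{covered} if
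\[p(u_1,\ldots,u_k)\in\V\quad\text{for all }u_1\preceq(t_1)_\star,\ \ldots,\ u_k\preceq(t_k)_\star.\]

\begin{lemma}\label{lem:cover}
Every fact of every stage $\F_i$ is covered.
\end{lemma}

\begin{proof}
The facts of $\I$ are covered, because $u\preceq\star$ forces $u=\star$. Assume that the facts of $\F_i$ are covered, and consider the next step.

\emph{$\forall$-step.} Let $\sigma$ be a match in $\F_i$ of a rule with head atom $p(x_1,\ldots,x_k)$, and let $u_j\preceq\sigma(x_j)_\star$ for each $j$. The $x_j$ are distinct, so we can send each $x_j$ to $u_j$ and every other variable $x$ to $\sigma(x)_\star$. This is a match in $\V$, as the body facts are covered. Hence $p(u_1,\ldots,u_k)\in\V$.

\emph{$\approx$-step.} Since $\preceq$ is transitive, it suffices to show $m(t)_\star\preceq t_\star$ for each term $t$. Choose $m(t)=t_0,t_1,\ldots,t_l=t$ such that consecutive terms are equated by matches in $\F_i$. Replacing constants by $\star$ turns these into matches in $\V$, so $\Eq((t_j)_\star,(t_{j+1})_\star)\in\V$. No $t_j$ is shallower than $t_0$. Thus Lemma~\ref{lem:order} gives $(t_0)_\star\preceq(t_j)_\star$ for $j=1,\ldots,l$ in turn.

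\emph{$\exists$-step.} Suppose that $f_\rho(s)$ is created, and put $a=s_\star$ and $b=f_\rho(a)$. Then $A(a)\in\V$, and $b$ is not restricted by Lemma~\ref{lem:history}(b). Hence $R(a,b),B(b)\in\V$. Let $u\preceq a$ and $v\preceq b$. Both $a$ and $u$ are shallower than $b$, and so differ from it. Replacing first $a$ by $u$ and then $b$ by $v$ therefore gives $R(u,v)\in\V$. Replacing $b$ by $v$ also gives $B(v)\in\V$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Every \RCA{n} TBox $\T$ has a terminating restricted chase.
\end{theorem}

\begin{proof}
If $\Rt$ has $k$ existential rules, the terms of $\V$ have depth at most $nk$. By Lemma~\ref{lem:cover} so do the terms of the chase, so there are finitely many of them. By Lemma~\ref{lem:history}(a) none is created twice, so only finitely many $\exists$-steps add anything. After the last of these, each $\approx$-step lowers the number of terms, and each $\forall$-step adds a fact over the existing terms. The sequence is therefore eventually constant. \qed
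\end{proof}

\begin{remark}\label{rem:instances}
Lemma~\ref{lem:history}(a) does not use the order on terms. Created terms are thus always new, whichever representatives $m$ selects, and a change of order alters each stage only by a bijective renaming. Consequently, Theorem~\ref{thm:main} also holds for instances whose terms contain function symbols other than the fresh $f_\rho$: regard those terms as constants and change the order accordingly.
\end{remark}

\section{Merging Under Congruence}\label{sec:congruence}

In this section only, we close the relation $\sim$ of Definition~\ref{def:chase} under the condition that $t\sim u$ implies $f_\rho(t)\sim f_\rho(u)$. The additional merges can combine facts that $\V$ keeps apart.

\begin{theorem}\label{thm:congruence}
With this modification, some \RCA{8} TBox has a restricted chase that does not terminate.
\end{theorem}

\begin{proof}
Let $i$ and $j$ range over $\{1,2\}$. The existential axioms, each preceded by its function symbol, are
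\begin{gather*}
q_i\colon D\sqsubseteq\exists Q.C_i,\qquad f\colon G\sqsubseteq\exists R.E,\qquad g_i\colon E\sqsubseteq\exists R.B_i,\\
w\colon W\sqsubseteq\exists S.N,\qquad r\colon A\sqsubseteq\exists P.D.
\end{gather*}
The remaining axioms, which include no role chains, are
\begin{gather*}
C_i\sqsubseteq G,\quad C_i\sqsubseteq B_i,\quad C_i\sqsubseteq X_i,\quad X_i\sqsubseteq\forall R.X_i,\quad X_i\sqcap B_{3-i}\sqsubseteq W,\\
N\sqsubseteq\forall S.Z,\quad Z\sqsubseteq Y,\quad Y\sqsubseteq\forall R.Y,\quad B_1\sqcap B_2\sqsubseteq A,\\
R^-\sqsubseteq R,\quad S^-\sqsubseteq S,\quad Q^-\sqsubseteq P,\quad D\sqsubseteq{\leq}1\,Q.Y,\quad E\sqsubseteq{\leq}1\,R.Z.
\end{gather*}
Given a term $d$, write $s_i=q_i(d)$, $e_i=f(s_i)$ and $c_i=g_{3-i}(e_i)$.

\emph{The chase does not terminate.} Start from $\{D(d)\}$. The first four $\exists$-steps create the terms $s_i$, $e_i$, $c_i$ and $w(c_i)$, in this order; $g_i(e_i)$ is not created because $s_i$ is a witness. Now $Z(c_i)$ is derived and $Y$ spreads to $s_i$, so $s_1$ and $s_2$ merge into a term $s$. By congruence $e_1$ and $e_2$ merge as well, and then the last axiom merges $c_1$ and $c_2$ into a term $c$. Both $s$ and $c$ satisfy $A$ and $W$, but $Z(s)$ does not hold yet. The fifth $\exists$-step creates $w(s)$ and $r(c)$. Then $Z(s)$ is derived, $c$ merges into $s$, and $r(c)$ becomes $r(s)$. All rules are now satisfied except $D\sqsubseteq\exists Q.C_i$ at $r(s)$. This term is linked to the others only by $P(s,r(s))$, and $P$ occurs in no rule body apart from its $\top$-rule. So the same steps repeat with $r(s)$ in place of $d$, forever.

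\emph{The TBox is \RCA{8}.} Let the \emph{block} of a term be its largest subterm of the form $r(t)$, or $\star$ if there is none. By induction on the construction of $\V$, every fact other than a $P$-fact has all its arguments in one block. We can therefore treat the blocks separately.

Consider the block $\star$. The $\Eq$-rule never copies a fact to a deeper term. Hence $D$ holds only at depth $0$, the concepts $C_i$ and $G$ at depth at most $1$, $E$ at depth at most $2$, and $B_i$, $W$ and $A$ at depth at most $3$. So every term that the $\exists$-rule builds on a term of this block has depth at most $4$.

Now consider a block $d=r(t)$. The term $r(s_i)$ is restricted, with witness $d$, and $g_i(e_i)$ is restricted, with witness $s_i$. Given this, the following set of facts contains $D(d)$ and is closed under the rules of Definition~\ref{def:V}. Besides $\top$, its unary facts are
\[
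\begin{array}{l@{\qquad}l}
d & D\\
s_i & C_1,\,C_2,\,G,\,B_1,\,B_2,\,A,\,X_1,\,X_2,\,Y,\,W,\,Z\\
e_i & E,\,X_1,\,X_2,\,Y\\
c_i & B_{3-i},\,X_1,\,X_2,\,Y,\,W,\,Z\\
w(s_i),\,w(c_i) & N.
\end{array}
\]
Its binary facts are $Q(d,s_i)$ and $P(s_i,d)$; $R$ in both directions between $e_i$ and each of $s_1,s_2,c_i$; $S$ in both directions between $w(c_i)$ and $c_i$, and between each $w$-term and each $s_j$; and $\Eq$ on all pairs within $\{s_1,s_2,c_1\}$ or within $\{s_1,s_2,c_2\}$. So the block $d$ adds at most $4$ to the depth of $d$ and starts no further block. All terms of $\V$ thus have depth at most $8$, and none is $8$-cyclic. \qed
\end{proof}

The depth bounds persist if the $\Eq$-rule also rewrites inside terms. Such rewriting makes no term deeper, and in a block $r(t)$ the role $S$ then links a term only with its own $w$-successor.

\section{Conclusions and Future Work}\label{sec:conclusions}

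The termination theorem for \RCA{n} follows from two invariants: each stage of the chase is a retract of its history, and each fact of the chase is covered by $\V$. The theorem requires that merges treat terms as atomic names. We have not revisited the complexity results of \cite{CFH} or its comparison with MFA.

Carral and Urbani \cite{CU} propose extending restricted MFA to rules with equality. The retraction argument may be useful there. The covering argument would have to be adapted, since it uses the shape of the existential rules and the absence of repeated variables in head atoms.

\end{document}
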